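\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{fact}{Fact}
\newcommand\opt{\mathit{opt}}
\newcommand\val{\mathit{val}}
\newcommand\CR{\mathit{cr}}
\newcommand\es{\mathcal{S}}
\newcommand\Ex{\mathbb{E}}

\begin{document}

\title{Wiretapping a hidden network with several taps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the zero-sum game in which a hider selects a connected spanning subgraph of a network and a wiretapper tries to hit it with $k$ taps. For $k=1$, Aziz, Lachish, Paterson and Savani computed the value and the nucleolus in polynomial time, and they asked about larger~$k$.

We extend their theorem to every $k$ and to links with several channels. The value, optimal strategies and a nucleolus strategy are computed in time $2^{O(s)}$ times a polynomial, where $s$ counts the links with fewer than $k$ channels. We also characterize the graphs on which $k$ taps are worth exactly $k$ times as much as one.

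We then determine the complexity of the game. Comparing its value with a threshold is NP-complete for every fixed $k\ge2$, and EXPTIME-complete when $k$ is part of the input, even on simple unweighted graphs. So the general problem has no polynomial-time algorithm, unconditionally. Under the exponential time hypothesis our exponent $O(s)$ is optimal, already for two taps.
\end{abstract}

\section{Introduction}

An eavesdropper who can afford several taps must decide how to combine them. A second tap on a virtual network that has already been found is wasted. He therefore looks for links that are seldom used together, while the owner of the virtual network tries to correlate her use of those same links. With one tap, only the probability of using each link matters. With several, the joint distribution matters.

Aziz, Lachish, Paterson and Savani~\cite{ALPS} solved the game with one tap. Its value, $\opt$, is the reciprocal of the strength of the graph. They gave a polynomial-time algorithm for the optimal strategy that best exploits mistakes of the hider, and identified it with the nucleolus of the spanning connectivity game. In their concluding section they asked whether the game is tractable or hard when the number of taps is part of the input.

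\paragraph{\bf Our results.}
We solve the game for any number $k$ of taps, allowing each link to have several channels. Our algorithm finds the value, optimal strategies and a nucleolus strategy. Its running time is exponential only in the number of links with fewer than $k$ channels (Theorem~\ref{thm:alg}). For $k=1$ there are no such links, and we recover the polynomial-time result of~\cite{ALPS}. We also find the exact range in which the formula of~\cite{ALPS} for the value extends to $k\cdot\opt$ (Theorem~\ref{thm:formula}).

On an unweighted graph with $k\ge2$ the algorithm takes exponential time, and we show that this is inherent. For each fixed $k\ge2$ the decision problem is NP-complete, there is no approximation scheme unless P${}={}$NP, and it is NP-hard to find any maxmin strategy (Theorem~\ref{thm:np}). With $k$ in the input the problem is EXPTIME-complete (Theorem~\ref{thm:exp}). This answers the question of~\cite{ALPS} without any complexity assumption.

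\paragraph{\bf Related work.}
The game with one tap has been extended to weighted matroids~\cite{Sze} and related to spanning tree modulus~\cite{AKP}. Its value can now be computed in almost-linear time~\cite{CS}. Nucleolus algorithms have been found for network strength games and for matroid packing and covering games~\cite{BB,EE,LXCF,LXF}. In these works a subgraph is evaluated by adding up weights on its edges. We know of no earlier result on the complexity of the wiretap game with two or more taps.

The closest analogue is the robust flow problem, where an adversary hits paths by choosing $k$ arcs. It is NP-hard with $k$ in the input~\cite{DM} and for constant $k\ge2$~\cite{Mat}. Zero-sum games whose payoffs are given by an arbitrary circuit are EXPTIME-complete~\cite{FKS}. In our game the input is only a graph and a number, and a reduction cannot forbid any set of $k$ edges.

Our algorithm combines pipage rounding~\cite{AS} with the sequential linear programs of~\cite{MPS,PT}. We separate over these programs by avoiding a subspace, as Ebert and Ellerbrock do~\cite{EE}, using the exchange argument for non-zero matroid bases (see~\cite{HIMOS}). In the reductions, encoding covers by connected subgraphs of an incidence graph is familiar from~\cite{CSa}, and balancing covers by permuting colours from~\cite{FHKS}.

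\section{The $k$-wiretap game}

Let $G=(V,E)$ be a connected graph with $m\ge1$ edges, also called links. Parallel edges are allowed and loops are not. Link $e$ has $c_e\ge1$ channels, and $1\le k\le\sum_e c_e$. These integers are written in binary.

The hider chooses a member $S$ of the set $\es$ of connected spanning subgraphs, viewed as edge sets. Each link of $S$ carries her traffic on an independent, uniformly random channel. The wiretapper chooses an integer vector $j$ with $0\le j_e\le c_e$ and $\sum_ej_e=k$, and taps $j_e$ channels of link $e$. His payoff is
\[
u(j,S)=1-\prod_{e\in S}\Bigl(1-\frac{j_e}{c_e}\Bigr).
\]
We extend $u$ linearly to his mixed strategies $x$. The {\em value} is
\[
\val_k=\max_x\ \min_{S\in\es}\ u(x,S).
\]
Optimal strategies are called {\em maxmin} for the wiretapper and {\em minmax} for the hider.

The network is {\em unweighted} if every $c_e=1$. The wiretapper then chooses a set $F$ of $k$ edges and wins unless $S$ {\em misses} $F$, that is, $S\cap F=\emptyset$. This is the extension proposed in~\cite{ALPS}. By the minmax theorem, $\val_k\le1-q$ if and only if some random $S\in\es$ misses each set of $k$ edges with probability at least~$q$.

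\begin{fact}\label{fact:parallel}
Replacing each link $e$ by $c_e$ parallel links with one channel each does not change the value.
\end{fact}

Indeed, either player can imitate a strategy of the original game by choosing among parallel links uniformly and independently.

\begin{definition}
A mixed strategy $x$ is a {\em nucleolus strategy} if the list of payoffs $(u(x,S))_{S\in\es}$, sorted in nondecreasing order, is lexicographically maximum.
\end{definition}

This is the nucleolus of a matrix game~\cite{PT}. Such a strategy is maxmin. Subject to that it has the fewest pure best responses, and subject to both it maximizes the payoff against a second-best response. For one tap on an unweighted bridgeless graph, these conditions single out the nucleolus of the spanning connectivity game~\cite[Theorem~5 and Section~4]{ALPS}.

\section{Overview of results}

We begin with the algorithm. Two taps on one link never both succeed, which suggests that the wiretapper should fill one link before starting another. He is forced to involve several links only when some are too small.

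\begin{definition}
A link $e$ is {\em thin} if $c_e<k$, and {\em thick} otherwise. The number of thin links is denoted by $s$.
\end{definition}

\begin{theorem}\label{thm:alg}
The value, a minmax strategy and a nucleolus strategy of the $k$-wiretap game can be computed in time $2^{O(s)}L^{O(1)}$, where $L$ is the length of the input $(G,c,k)$.
\end{theorem}

Theorem~\ref{thm:alg} is proved in Appendix~\ref{app:alg}. For the rest of this section all networks are unweighted.

We next compare $k$ taps with one. For nonempty $P\subseteq E$, let $C(P)$ be the number of components of $G\setminus P$. Following~\cite{ALPS}, the {\em cut-rate} of $P$ is $\CR(P)=(C(P)-1)/|P|$, and $\opt=\max_P\CR(P)$. The {\em strength} of $G$ is $1/\opt$. The tree packing theorem of Nash-Williams and Tutte gives $\val_1=\opt$; see~\cite[Corollary~1]{ALPS}. It follows that
\begin{equation}\label{eq:bounds}
1-(1-\opt)^k\ \le\ \val_k\ \le\ \min\{1,\ k\cdot\opt\}.
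\end{equation}
For the lower bound, the wiretapper makes $k$ independent draws from his one-tap strategy. For the upper bound, the hider keeps her one-tap strategy.

\begin{definition}
A {\em prime-set} is an inclusion-minimal set $P$ with $\CR(P)=\opt$. It is {\em $k$-thick} if any two components of $G\setminus P$ are joined either by no edge or by at least $k$ edges.
\end{definition}

\begin{theorem}\label{thm:formula}
We have $\val_k=k\cdot\opt$ if and only if some prime-set is $k$-thick.
\end{theorem}

The proof is in Appendix~\ref{app:formula}. The prime-sets are the nondegenerate elements of the prime-partition that have no parent, and they can be listed in polynomial time~\cite{ALPS,LXF}. So the condition can be tested in polynomial time for every $k$.

Links with many channels also arise from simple graphs, because sufficiently strong parts of a graph can be contracted.

\begin{proposition}\label{prop:contract}
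Let $G'$ be obtained by contracting the parts of a partition of $V$ and deleting loops. Suppose that $G'$ has at least $k$ edges and has strength $\sigma$, and that each part with more than one vertex induces a connected graph of strength at least $\sigma+k-1$. Then $\val_k(G)=\val_k(G')$.
\end{proposition}

This is also proved in Appendix~\ref{app:formula}. By Fact~\ref{fact:parallel}, one may then merge the parallel edges of $G'$ and apply Theorem~\ref{thm:alg}.

We turn to lower bounds. The difficulty in a reduction is to control {\em all} sets of $k$ edges. Our graphs contain pairwise nonadjacent vertices of a common degree $d>k$, called {\em switches}. In the strategies that we construct, the hider declares a random set of switches {\em open} and uses all their edges. At every other switch, called {\em closed}, she uses one edge chosen uniformly and independently. If switches are seldom open, the wiretapper does best to put all his taps on one of them.

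\begin{lemma}\label{lem:switch}
Suppose that each switch is open with probability at most $1/M$, where $M\ge kd^2$. Let $F$ consist of $j$ edges incident to switches, with $1\le j\le k$. If all are at one switch $w$, then $F$ is missed with probability $(1-j/d)\Pr[w\text{ is closed}]$. Otherwise $F$ is missed with probability at least $1-j/d$.
\end{lemma}

\begin{proof}
The first claim is immediate. Let $F$ have $j_1,\dots,j_a\ge1$ edges at $a\ge2$ switches. These are all closed with probability at least $1-k/M\ge1-1/d^2$. Given this event, $F$ is missed with probability
\[
\prod_{i=1}^a\Bigl(1-\frac{j_i}d\Bigr)\ge\Bigl(1-\frac{j_1}d\Bigr)\Bigl(1-\frac{j-j_1}d\Bigr)\ge1-\frac jd+\frac1{d^2}.
\]
Removing the conditioning loses at most $1/d^2$.\qed
\end{proof}

Against such taps the hider wants to connect the graph through few switches. This is a covering problem, and it gives the following theorem.

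\begin{theorem}\label{thm:np}
Fix $k\ge2$. The following hold for simple bipartite graphs.
\begin{enumerate}
\item Given $G$ and a rational $\theta$, deciding whether $\val_k\le\theta$ is NP-complete.
\item Under the exponential time hypothesis, this cannot be decided in time $2^{o(m)}$.
\item For some $\varepsilon_k>0$, approximating $\val_k$ to within an additive $\varepsilon_k$ is NP-hard.
\item Computing a maxmin strategy, and hence a nucleolus strategy, is NP-hard.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:np} is proved in Appendix~\ref{app:np}. Since $s=m$ in these instances, part~2 shows that the exponent in Theorem~\ref{thm:alg} is optimal up to a constant factor under that hypothesis. When $k$ grows, both players have exponentially many strategies, and the problem becomes as hard as Theorem~\ref{thm:alg} permits.

\begin{theorem}\label{thm:exp}
Given a simple graph $G$, an integer $k$ and a rational $\theta$, deciding whether $\val_k\le\theta$ is EXPTIME-complete.
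\end{theorem}

We prove Theorem~\ref{thm:exp} in Appendix~\ref{app:exp}. Taps on single switches force the hider to sample satisfying assignments of a formula, with every variable true half of the time. This lets us specify which bundles of additional edges she must use, and prescribe two probabilities with exponential precision. Taps on those bundles then check the rows of an exponentially large linear program.

\begin{corollary}
There is an $\varepsilon>0$ such that no deterministic algorithm computes $\val_k$, given a simple graph and $k$, in time $O(2^{m^\varepsilon})$.
\end{corollary}

\begin{proof}
By the time hierarchy theorem, some language in EXPTIME cannot be decided in time $O(2^n)$. Theorem~\ref{thm:exp} reduces it to graphs with $m=O(n^a)$ for a constant $a$. Take $\varepsilon<1/a$.\qed
\end{proof}

\section{Further research}

\paragraph{Approximation.}
The bounds~\eqref{eq:bounds} approximate the value within a factor $1-1/e$, and Theorem~\ref{thm:np} excludes an approximation scheme unless P${}={}$NP. We have not determined the best factor achievable in polynomial time.

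\paragraph{Special networks.}
Our reductions use nonplanar graphs with some vertices of large degree. Is the game with two taps tractable on planar graphs, or on graphs of bounded treewidth?

\appendix

\section{Appendix: Proof of Theorem~\ref{thm:alg}}\label{app:alg}

Call a link {\em partial} in a pure strategy $j$ if $0<j_e<c_e$. Let $K$ be the set of pure strategies with at most one partial link, and let $\Delta(K)$ be the set of distributions on $K$.

\begin{lemma}\label{lem:pipage}
For every pure strategy $j$ there is an $x\in\Delta(K)$ with $u(x,S)\ge u(j,S)$ for all $S\in\es$.
\end{lemma}

\begin{proof}
Let $e$ and $f$ be distinct partial links. Replace $(j_e,j_f)$ by $(j_e+t,j_f-t)$, with $t$ ranging over the largest interval that respects $0\le j\le c$. Its endpoints give pure strategies with fewer partial links. For each $S$ the payoff is convex in $t$: it is affine unless $e,f\in S$, and then it is quadratic with a nonnegative coefficient of $t^2$. So the mixture of the endpoints that has mean $t=0$ is at least as good as $j$ against every $S$. The lemma follows by induction.\qed
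\end{proof}

Hence we may restrict the wiretapper to $K$. A nucleolus strategy or a minmax strategy of the restricted game is also one of the whole game.

A fully tapped thick link takes all $k$ taps. So the support of $j\in K$ consists of some fully tapped thin links and at most one further link. In particular $|K|\le2^s(m+1)$, and the support contains at most one thick link.

Write $u_S=(u(j,S))_{j\in K}$. Fix a set $X$ of thin links and put $a_j=\prod_{e\in X}(1-j_e/c_e)$. For every set $Y$ of thick links and every $j\in K$,
\begin{equation}\label{eq:affine}
u(j,X\cup Y)=1-a_j+a_j\sum_{e\in Y}\frac{j_e}{c_e}.
\end{equation}

\begin{lemma}\label{lem:oracle}
Given rational $x\in\Delta(K)$ and a subspace $U\subseteq\mathbb{Q}^K$, we can minimize $u_S\cdot x$ over all $S\in\es$ with $u_S\notin U$, or report that no such $S$ exists, in time polynomial in $2^s$, $L$ and the encoding lengths of $x$ and $U$.
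\end{lemma}

\begin{proof}
We try each set $X$ of thin links as the thin part of $S$. Contract $X$ and delete the other thin links, keeping any thick links that become loops. Skip $X$ if the resulting graph $G_X$ is disconnected. By~\eqref{eq:affine}, the vector $v(Y)=u_{X\cup Y}$ is affine in the indicator vector of $Y$, and $v(Y)\cdot x$ is a constant plus a sum of nonnegative weights on $Y$.

Let $T$ be a minimum spanning tree of $G_X$ for these weights. If $v(T)\notin U$, then $T$ is optimal for $X$. Suppose that $v(T)\in U$. We claim that it suffices to examine the sets $T+e$ and the spanning trees $T+e-f$, where $e\notin T$.

Let $Y$ be connected and spanning in $G_X$, with $v(Y)\notin U$. Extend $Y\cap T$ to a spanning tree $T'\subseteq Y$. There is a bijection $\phi:T'\setminus T\to T\setminus T'$ such that each $T+e-\phi(e)$ is a spanning tree~\cite{Bru}. As $Y\setminus T'$ is disjoint from $T$,
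\[
v(Y)-v(T)=\sum_{e\in T'\setminus T}\bigl(v(T+e-\phi(e))-v(T)\bigr)+\sum_{e\in Y\setminus T'}\bigl(v(T+e)-v(T)\bigr).
\]
Every summand has nonnegative inner product with $x$, and some summand lies outside $U$. The corresponding set is feasible and costs no more than $Y$.\qed
\end{proof}

\paragraph{\bf Proof of Theorem~\ref{thm:alg}.}
Put $Q_0=\Delta(K)$. At stage $i\ge1$, let $U_i$ be the space of vectors whose inner product with $x$ is constant over $x\in Q_{i-1}$. If every $u_S$ lies in $U_i$, stop and output a point of $Q_{i-1}$. Otherwise solve
\[
z_i=\max\{z:\ x\in Q_{i-1},\ u_S\cdot x\ge z\text{ for all $S\in\es$ with }u_S\notin U_i\},
\]
and let $Q_i$ be the set of optimal $x$.

The payoffs omitted at stage $i$ are constant on $Q_{i-1}$. So, by induction, every lexicographic optimum lies in $Q_i$. On the last set all payoffs are constant, so the output is a nucleolus strategy. Some constraint of stage $i$ is tight throughout $Q_i$, since otherwise averaging would improve $z_i$. Hence $\dim Q_i<\dim Q_{i-1}$, and there are at most $|K|$ stages.

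To bound the encoding lengths, consider the polytope in variables $(x,t_1,\dots,t_i)$ defined by $x\in\Delta(K)$ and by $0\le t_l\le u_S\cdot x$ for $l\le i$ and $u_S\notin U_l$. The lexicographic maximum of $(t_1,\dots,t_i)$ is $(z_1,\dots,z_i)$, and it is attained at a vertex. The coefficients of this system are payoffs or $0,\pm1$. So all $z_l$ have encoding length polynomial in $|K|$ and $L$.

Lemma~\ref{lem:oracle} gives a separation oracle for each program and each $Q_i$. Given such an oracle and a bound on the encoding length of the inequalities, the ellipsoid method finds optimal primal and dual solutions and the affine hull in polynomial time~\cite[Chapter~6]{GLS}. Finally, $\val_k=z_1$, and an optimal dual solution of the program $\max\{z: x\in\Delta(K),\ u_S\cdot x\ge z\ (S\in\es)\}$ is a minmax strategy. Separation for this last program needs only the minimum spanning trees used above.\qed

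\section{Appendix: Comparison with one tap}\label{app:formula}

If $\CR(P)=\opt$, then every edge of $P$ joins different components of $G\setminus P$. Otherwise removing that edge from $P$ would increase the cut-rate. Call two edges of $P$ {\em equivalent} if they join the same two components.

\paragraph{\bf Proof of Theorem~\ref{thm:formula}.}
Let $P$ be a $k$-thick prime-set. The wiretapper picks an equivalence class with probability proportional to its size, and taps $k$ of its edges uniformly at random. Each edge of $P$ is tapped with probability $k/|P|$. Every $S\in\es$ contains $C(P)-1$ pairwise inequivalent edges of $P$, and no two of them are tapped together. So the payoff is at least $k\cdot\opt$, and~\eqref{eq:bounds} gives equality.

Conversely, let a random set $F$ of $k$ edges guarantee $k\cdot\opt$, and put $\alpha(e)=\Pr[e\in F]/k$. For each $S\in\es$,
\begin{equation}\label{eq:union}
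k\,\alpha(S)=\Ex|F\cap S|\ge\Pr[F\cap S\ne\emptyset]\ge k\cdot\opt.
\end{equation}
Let $E_t=\{e:\alpha(e)\ge t\}$. By Kruskal's algorithm, a minimum spanning tree for $\alpha$ has weight
\[
\int_0^\infty(C(E_t)-1)\,dt\ \le\ \opt\int_0^\infty|E_t|\,dt=\opt.
\]
By~\eqref{eq:union} this is an equality. Thus every nonempty $E_t$ with $t>0$ has cut-rate $\opt$. Moreover,~\eqref{eq:union} is tight for every minimum spanning tree, so such a tree contains at most one edge of any set $F$ in the support.

The set of heaviest edges therefore contains a prime-set $P$. Let $e\in P$, let $F$ be a set in the support that contains $e$, and let $f\in F-e$. Suppose that $f$ is not an edge of $P$ equivalent to $e$. Run Kruskal's algorithm with $P$ last and with $e$ first within $P$. Then $e$ is accepted. If $f\in P$, put it directly after $e$, where it is accepted too. If $f\notin P$, put it first among the edges of its weight. It is accepted because it joins different components of $G\setminus E_{\alpha(f)}$. In both cases a minimum spanning tree contains $e$ and $f$, a contradiction. So the class of $e$ contains $F$, and $P$ is $k$-thick.\qed

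\paragraph{\bf Proof of Proposition~\ref{prop:contract}.}
Every connected spanning subgraph of $G$ gives one of $G'$, so $\val_k(G)\ge\val_k(G')$. For the converse, let the hider play a minmax strategy for $k$ taps in $G'$ and, independently, a one-tap minmax strategy inside each part.

Let $F$ have $i$ edges inside the parts, and let $a$ be the probability that its other $k-i$ edges are missed. In $G'$ the wiretapper could add to those edges $i$ independent draws from his one-tap strategy. Hence $a(1-1/\sigma)^i\ge1-\val_k(G')$. The $i$ inner edges are missed with probability at least
\[
1-\frac{i}{\sigma+k-1}\ \ge\ \prod_{l=0}^{i-1}\Bigl(1-\frac1{\sigma+l}\Bigr)\ \ge\ \Bigl(1-\frac1\sigma\Bigr)^i,
\]
since for $i\ge1$ the product equals $1-i/(\sigma+i-1)$. So $F$ is missed with probability at least $1-\val_k(G')$.\qed

\section{Appendix: Proof of Theorem~\ref{thm:np}}\label{app:np}

For fixed $k$, the hider's linear program has $\binom mk+1$ constraints apart from nonnegativity. A basic optimal solution has polynomial support and encoding length, and it can be checked against every set of $k$ edges. So the decision problem is in NP.

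\paragraph{\bf Construction.}
We reduce from 3-colouring a graph $H$ with degrees between $1$ and $5$. Call its vertices and edges {\em objects}, and let $R$ be their number. Put $p=\max\{k,6\}$ and $d=p+1$, and let $M\ge kd^2$ be an integer.

The ground set has an element $(v,e,a)$ for each vertex $v$, edge $e\ni v$ and colour $a$. It also has $p-\deg(v)$ private elements for each vertex $v$, and $p-4$ for each edge $e$. There are $pR$ elements in total. We define the following sets of size~$p$.
\begin{itemize}
\item For a vertex $v$ and colour $a$, the set $A_{v,a}$ consists of the private elements of $v$ and all $(v,e,a)$ with $e\ni v$.
\item For an edge $e=vv'$ and colours $a\ne a'$, the set $A_{e,a,a'}$ consists of the private elements of $e$, the two $(v,e,b)$ with $b\ne a$, and the two $(v',e,b)$ with $b\ne a'$.
\end{itemize}
The graph $G$ has a root, a vertex for each element, $2M$ switches for each $A_{v,a}$, and $M$ switches for each $A_{e,a,a'}$. A switch is adjacent to the root and to the elements of its set. Thus $G$ is simple, connected and bipartite, with $6MR$ switches of degree $d$. Set
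\[
q=\Bigl(1-\frac kd\Bigr)\Bigl(1-\frac1{6M}\Bigr).
\]

\begin{lemma}\label{lem:yes}
If $H$ is 3-colourable, then $1-\val_k\ge q$.
\end{lemma}

\begin{proof}
Permute the colours of a proper colouring uniformly at random. The resulting colouring selects one set for each object, and these sets partition the elements. Open one uniformly random switch for each selected set. The subgraph obtained is connected and spanning, and each switch is open with probability $1/(6M)$. Now apply Lemma~\ref{lem:switch}.\qed
\end{proof}

\begin{lemma}\label{lem:no}
If every 3-colouring of $H$ has at least $\beta$ monochromatic edges, then
\[
1-\val_k\le\Bigl(1-\frac kd\Bigr)\Bigl(1-\frac1{6M}-\frac{\lceil\beta/5\rceil}{12pMR}\Bigr).
\]
\end{lemma}

\begin{proof}
The wiretapper picks a uniformly random switch and taps $k$ of its edges uniformly at random. It suffices to consider a response that is a spanning tree $T$. Let switch $w$ have degree $i_w+1$ in $T$. Every edge has exactly one end at a switch, so counting the edges of $T$ gives $\sum_wi_w=pR$. Given $w$, the taps are missed with probability
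\[
\frac{\binom{p-i_w}k}{\binom dk}=\Bigl(1-\frac kd\Bigr)\frac{\binom{p-i_w}k}{\binom pk}\le\Bigl(1-\frac kd\Bigr)\Bigl(1-\frac{i_w}p\Bigr)^2.
\]
This is where we use $k\ge2$. For $0<i<p$ we have $(1-i/p)^2\le1-i/p-1/(2p)$. So if $B$ switches have $0<i_w<p$, the taps are missed with probability at most
\[
\Bigl(1-\frac kd\Bigr)\Bigl(1-\frac1{6M}-\frac B{12pMR}\Bigr).
\]

At least $R-B$ switches have $i_w=p$. Their sets are disjoint, since a common element would close a cycle through the root. Because of the private elements, they belong to distinct objects. Give $v$ colour $a$ if $A_{v,a}$ is among these sets, and colour the remaining vertices arbitrarily. If an edge and both its ends are represented, disjointness forces the ends to have different colours. At most $B$ objects are unrepresented, so $\beta\le5B$.\qed
\end{proof}

\paragraph{\bf Parts 1--3.}
Take $M=kd^2$, so that $m=O(R)$. By the two lemmas, $\val_k\le1-q$ if and only if $H$ is 3-colourable. There is a linear-size reduction from 3-SAT to 3-colouring graphs of maximum degree four~\cite{GJS}. This gives part~1 and, with the sparsification lemma~\cite{IPZ}, part~2.

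For some $\gamma>0$, it is NP-hard to distinguish 3-colourable graphs of maximum degree five from those in which every 3-colouring leaves a fraction $\gamma$ of the edges monochromatic~\cite{Pet,FHKS}. At least $R/3$ objects are edges, so in the second case we may take $\beta=\gamma R/3$. The bounds of the two lemmas then differ by a positive constant. This gives part~3.

\paragraph{\bf Part 4.}
Take $M=\max\{kd^2,pR\}$. Add $p$ new elements, and $6M-1$ new switches adjacent to these elements and to the root. Put
\[
q_0=\Bigl(1-\frac kd\Bigr)\Bigl(1-\frac1{6M-1}\Bigr)<q.
\]
The old and new parts share only the root, so a spanning tree restricts to a spanning tree of each. By the count in Lemma~\ref{lem:no}, taps on a random new switch are missed with probability at most $q_0$. Let the hider open one uniformly random new switch. By Lemma~\ref{lem:switch}, she misses every set of $k$ new edges with probability at least $q_0$.

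If $H$ is 3-colourable, she combines this with the strategy of Lemma~\ref{lem:yes}. She then misses every set of $k$ edges that includes an old edge with probability at least $q>q_0$. Hence the value is $1-q_0$, and no maxmin strategy taps an old edge. If $H$ is not 3-colourable, the bound of Lemma~\ref{lem:no} with $\beta=1$ is less than $q_0$, because $6M-1>2pR$. Hence every maxmin strategy taps an old edge with positive probability. So any maxmin strategy reveals whether $H$ is 3-colourable.\qed

\section{Appendix: Proof of Theorem~\ref{thm:exp}}\label{app:exp}

Membership in EXPTIME follows from Theorem~\ref{thm:alg}. We now prove hardness under polynomial-time many-one reductions.

\subsection{An exponentially large covering program}

A {\em succinct Horn formula} has $2^\ell$ variables. Its clauses are triples whose entries are literals or blanks, with at most one entry a positive literal. Each entry has a code of $\ell+2$ bits, and the formula is given by a circuit that recognizes its clauses.

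Satisfiability of such formulas is EXPTIME-hard by the usual tableau construction (cf.~\cite{PY}). Take a deterministic one-tape machine running in exponential time, and record its head and state in the tape symbols. Use variables saying that a given cell, or a given pair of adjacent cells, has given contents at a given time. Unit clauses describe the initial tape. Implications with two premises derive a pair from its two cells, and derive the next contents of a cell from a pair and a third cell. Negative unit clauses forbid the rejecting state. This formula is satisfiable if and only if the machine accepts, and its clauses are recognizable in polynomial time.

Fix a succinct Horn formula. Call a triple $\tau$ a {\em row} if it is a clause, or if it consists of a literal, its negation and a blank in some order. Introduce an unknown $y(i,\lambda)\ge0$ for each $i\in\{1,2,3\}$ and literal $\lambda$, and set $y(i,\text{blank})=0$. Consider the system
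\begin{equation}\label{eq:lp}
\sum_{i,\lambda}y(i,\lambda)=3\cdot2^\ell,\qquad\sum_{i=1}^3y(i,\tau_i)\ge1\quad\text{for every row }\tau.
\end{equation}

\begin{lemma}\label{lem:horn}
System~\eqref{eq:lp} is feasible if and only if the Horn formula is satisfiable.
\end{lemma}

\begin{proof}
Given a satisfying assignment, let $y(i,\lambda)$ be the truth value of $\lambda$. Conversely, let $y$ be feasible. For a variable $z$, adding the six inequalities $y(i,z)+y(i',\neg z)\ge1$ with $i\ne i'$ shows that its six unknowns sum to at least $3$. By the equation in~\eqref{eq:lp}, all these inequalities are tight. So $y(i,\lambda)=y(\lambda)$ is independent of $i$, and $y(z)+y(\neg z)=1$. Make $z$ true exactly when $y(z)=1$. If all negative literals of a clause are false, they have weight zero. The clause then has a positive literal of weight one, which is true.\qed
\end{proof}

\subsection{Ports and states}

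Take a circuit that recognizes the rows, and add a variable for each gate. This gives a CNF formula $\Lambda$ on {\em words} $w\in\{0,1\}^n$, with $n\ge4$. A word has three disjoint {\em fields} of $\ell+2$ bits, and the triples in the fields of satisfying words are exactly the rows. Let $g\ge1$ be the number of clauses of $\Lambda$. For an integer $b\ge\max\{g,4\}$, to be fixed below, set
\[
k=nb,\qquad d=k+1,\qquad M=kd^2,\qquad q=\frac1d\Bigl(1-\frac1{2M}\Bigr),\qquad\eta=\frac1{2^\ell M}.
\]

A {\em port} is a pair $(i,a)\in\{1,\dots,n\}\times\{0,1\}$. The ports of a word $w$ are the pairs $(i,w_i)$. We define four kinds of {\em states} $\omega$, each with a set $J(\omega)$ of ports. A state {\em avoids} $w$ if $J(\omega)$ contains no port of $w$.
\begin{itemize}
\item The {\em idle} state has $J=\emptyset$. It avoids every word.
\item For $i=1,\dots,n$, {\em guard} state $i$ has $J=\{(i,0),(i,1)\}$. It avoids no word.
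\item Each clause of $\Lambda$ has a {\em test} state. Its set consists of the ports $(i,a)$ such that $w_i=a$ makes a literal of the clause true. It avoids exactly the words that violate the clause.
\item Each unknown $y(i,\lambda)$ has a {\em cover} state $(i,\lambda)$. Its set consists of the ports in field $i$ that disagree with the code of $\lambda$. It avoids exactly the words with $\lambda$ in field $i$.
\end{itemize}
States have codes of polynomial length. Call a distribution on states {\em admissible} if
\begin{equation}\label{eq:adm}
\Pr[\text{idle state}]=q-\eta,\qquad\Pr[\text{some cover state}]=3\cdot2^\ell\eta=3/M.
\end{equation}
For an admissible distribution and a word $w$ that satisfies $\Lambda$ and has fields $\tau$,
\begin{equation}\label{eq:avoid}
\Pr[\omega\text{ avoids }w]=q-\eta+\sum_{i=1}^3\Pr[\omega=(i,\tau_i)],
\end{equation}
where blanks contribute zero.

\subsection{Enforcing admissibility}

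Call a distribution on Boolean assignments {\em balanced} if every variable is true with probability $1/2$.

\begin{lemma}\label{lem:balanced}
In time polynomial in the size of the Horn instance and in $\log b$, we can construct a CNF formula $\Psi$ with two distinguished variables $t_\pi,t'_\pi$ for each port $\pi$, such that the following hold.
\begin{enumerate}
\item Each satisfying assignment determines a state $\omega$, and has $t_\pi=t'_\pi=0$ for all $\pi\in J(\omega)$.
\item Every balanced distribution on satisfying assignments induces an admissible distribution on states.
\item Every admissible distribution with $\Pr[\pi\in J(\omega)]\le1/2$ for all ports $\pi$ is induced by a balanced distribution on satisfying assignments, in which $t_\pi=t'_\pi=0$ holds exactly when $\pi\in J(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the equations~\eqref{eq:adm} by $Z=2^{\ell+1}Md$. They take the form $\Ex\varphi_1(\omega)=\Ex\varphi_2(\omega)=0$, where $\varphi_1,\varphi_2$ are integer functions of the kind of the state, of absolute value at most $Z$. Let $h=\lceil\log_2Z\rceil$. For $r\in\{1,2\}$ and $0\le l\le h$, introduce a digit $\delta_{r,l}\in\{-1,0,1\}$, represented as $x+x'-1$ by its own pair of Boolean variables.

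Build a circuit whose inputs are a state code, the digit pairs and the port pairs. It checks that the code represents a state $\omega$, that $t_\pi=t'_\pi=0$ for $\pi\in J(\omega)$, and that
\begin{equation}\label{eq:digits}
\varphi_r(\omega)=\sum_{l=0}^h2^l\delta_{r,l}\qquad(r=1,2).
\end{equation}
Represent each bit of the state code, and each gate value, as the exclusive-or of its own pair of variables. Let $\Psi$ say that all gates are evaluated correctly and that the output is true. With gates of fan-in at most two, each condition involves at most six variables and needs only constantly many clauses.

Property~1 holds by construction. In a balanced distribution every digit has mean zero, so~\eqref{eq:digits} gives property~2.

For property~3, draw $\omega$ from the given distribution. For each $r$, start with $\psi_0=\varphi_r(\omega)$. For $l<h$, let $\delta_{r,l}=0$ if $\psi_l$ is even, and otherwise choose $\delta_{r,l}=\pm1$ by a fair coin. Put $\psi_{l+1}=(\psi_l-\delta_{r,l})/2$. By induction $|\psi_l|\le2^{h-l}$, so we may take $\delta_{r,h}=\psi_h$, and~\eqref{eq:digits} holds. The digits with $l<h$ have mean zero. Since $\Ex\varphi_r=0$, so does the last digit. Encode a zero digit as $(0,1)$ or $(1,0)$ by a fair coin. The digit pairs are then balanced.

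Let $\rho=\Pr[\pi\in J(\omega)]\le1/2$. If $\pi\in J(\omega)$, set $(t_\pi,t'_\pi)=(0,0)$. Otherwise choose $(1,1)$ with probability $\rho/(1-\rho)$, and split the remaining probability equally between $(0,1)$ and $(1,0)$. This balances the port pairs. Finally, evaluate the circuit and choose each remaining pair uniformly from the two with the required exclusive-or.\qed
\end{proof}

\subsection{The graph}

Add to $\Psi$ a new variable $x_0$, and add the clause $x\vee\neg x$ for every variable $x$, including $x_0$. Lemma~\ref{lem:balanced} still holds. For each port $\pi$ we also consider the {\em port clause} $t_\pi\vee t'_\pi$, which is not part of $\Psi$. The total number of clauses is polynomial in the size of the Horn instance and in $\log b$. So, by trying powers of two, we find a polynomially bounded $b$ that is at least this number. Fix such a~$b$.

The graph $G$ has {\em hubs} $r_1,\dots,r_k$, a vertex for each clause of $\Psi$ and each port clause, and $M$ switches for each literal. Its edges are as follows.
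\begin{itemize}
\item Suppose that a literal occurs in $o$ clauses, counting port clauses, so that $1\le o\le k$. Each of its switches is joined to these $o$ clauses and to $r_1,\dots,r_{d-o}$.
\item The port clause of $\pi$ is joined to $r_1,\dots,r_b$. These edges form the {\em bundle} $B_\pi$.
\end{itemize}
Every switch has degree $d$ and is adjacent to $r_1$. The switches of $x_0$ and $\neg x_0$ are adjacent to all hubs. The graph is simple, connected and of polynomial size. For a word $w$, let $F_w$ be the union of the bundles of its ports. It has exactly $nb=k$ edges.

By Lemma~\ref{lem:horn}, the next two lemmas complete the proof with $\theta=1-q$.

\begin{lemma}
If $\val_k\le1-q$, then~\eqref{eq:lp} is feasible.
\end{lemma}

\begin{proof}
Let a random $S\in\es$ miss every set of $k$ edges with probability at least $q$. Call a switch {\em active} if its degree in $S$ is at least two. Tap $k$ of the $k+1$ edges of a switch, uniformly at random. These taps are missed with probability $1/d$ if the switch is inactive, and never if it is active. So each switch is active with probability at most $1/(2M)$.

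Each clause of $\Psi$ has an active neighbour, since otherwise $S$ does not connect it to the hubs. In particular, for each variable $x$, at least one of the $2M$ switches of $x$ and $\neg x$ is active. The expected number is at most one. Hence exactly one is active almost surely, and each is active with probability exactly $1/(2M)$. The active switches therefore define a balanced distribution on satisfying assignments of $\Psi$. By Lemma~\ref{lem:balanced}, the resulting distribution on states is admissible.

If $\pi\in J(\omega)$, the port clause of $\pi$ is adjacent to no active switch, so $S$ contains an edge of $B_\pi$. Thus $S$ can miss $F_w$ only if $\omega$ avoids $w$. It follows that the probability in~\eqref{eq:avoid} is at least $q$ for every satisfying word. So $y(i,\lambda)=\Pr[\omega=(i,\lambda)]/\eta$ solves~\eqref{eq:lp}.\qed
\end{proof}

\begin{lemma}
If~\eqref{eq:lp} is feasible, then $\val_k\le1-q$.
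\end{lemma}

\begin{proof}
Let $y$ be a solution. Give the idle state probability $q-\eta$, each cover state $(i,\lambda)$ probability $\eta\,y(i,\lambda)$, and each guard state probability $3/(4n)$. Divide the remainder equally among the test states. Since $k\ge16$, both $q$ and $3/M$ are at most $1/16$. So each test state has probability at least $1/(8g)\ge\eta$. This distribution is admissible, and each port lies in $J(\omega)$ with probability at most $3/(4n)+1/4\le1/2$.

Draw an assignment as in part~3 of Lemma~\ref{lem:balanced}. For each true literal, open one of its $M$ switches uniformly at random, and close all other switches. For each $\pi\in J(\omega)$, add one edge of $B_\pi$, chosen uniformly and independently.

The resulting subgraph is connected and spanning. Indeed, the open switch of $x_0$ or $\neg x_0$ connects the hubs, and every open switch is attached to $r_1$. Every clause vertex is attached to an open switch or has a bundle edge. The closed switches are attached as leaves.

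Let $F$ have $i$ edges in bundles and $k-i$ edges at switches. We show that it is missed with probability at least $q$.

\smallskip\noindent{\bf (a) $i=0$.}
Each switch is open with probability $1/(2M)$, and $1-k/d=1/d$. So the claim follows from Lemma~\ref{lem:switch}.

\smallskip\noindent{\bf (b) $0<i<k$.}
Put $f_{l,a}=|F\cap B_{(l,a)}|$. In guard state $l$, the bundle edges of $F$ are missed with probability
\begin{equation}\label{eq:guard}
\Bigl(1-\frac{f_{l,0}}b\Bigr)\Bigl(1-\frac{f_{l,1}}b\Bigr)\ \ge\ 1-\frac{f_{l,0}+f_{l,1}}b.
\end{equation}
Summing over the idle and guard states, they are missed with probability at least
\[
\gamma(i)=q-\eta+\frac34\Bigl(1-\frac ik\Bigr).
\]
Given the assignment, the choices at switches are independent of those in bundles, and each switch is open with probability at most $1/M$. By Lemma~\ref{lem:switch}, the switch edges of $F$ are then missed with conditional probability at least $(1-1/M)(i+1)/d$.

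The function $(i+1)\gamma(i)$ is concave. At $i=1$ it is at least $\frac32(1-1/k)\ge\frac54$. At $i=k-1$ it equals $k(q-\eta)+\frac34\ge\frac54$. Hence $F$ is missed with probability at least $\frac54(1-1/M)/d>q$.

\smallskip\noindent{\bf (c) $i=k$.}
The idle state contributes $q-\eta$, so we need a further $\eta$. Suppose that for some $l$ neither $B_{(l,0)}$ nor $B_{(l,1)}$ is contained in $F$. By the product in~\eqref{eq:guard}, guard state $l$ contributes at least $3/(4nb^2)\ge\eta$. Otherwise $F=F_w$ for some word $w$, since $|F|=nb$. If $w$ violates a clause of $\Lambda$, the test state of that clause contributes at least $\eta$. If $w$ satisfies $\Lambda$, its fields form a row $\tau$, and the cover states contribute $\eta\sum_{l=1}^3y(l,\tau_l)\ge\eta$.\qed
\end{proof}

\end{document}
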